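\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{hyperref}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\laz}{{\mathbb L}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ffi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\row}{\rightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\CH}{\op{CH}}
\newcommand{\Tor}{\op{Tor}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\Qed}{\hfill$\square$\smallskip}
\newcommand{\Red}{\hfill$\triangle$\smallskip}

\newenvironment{proof}{\noindent{\it Proof}:}{\vskip 5mm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
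{\theorembodyfont{\rmfamily}\newtheorem{rem}[prop]{Remark}}

\begin{document}

\title{On the Isotropy Conjecture and Landweber exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all free oriented cohomology theories for which the Isotropy Conjecture holds over a flexible field of characteristic zero. These are the torsion theories whose coefficient ring, after a generic change of orientation, is flat over the image of the Lazard ring. In particular, a theory whose coefficient ring has no torsion satisfies the $p$-primary Isotropy Conjecture for all $p$ if and only if it is Landweber exact. So the $p$-primary and $p$-adic conjectures, which fail for Chow groups, are true for $K_0$. For an arbitrary free theory, we compute the isotropic version and its deviation from the numerical one.
\end{abstract}

\section{Introduction}

Let $A^*$ be an oriented cohomology theory with the coefficient ring $A$. A smooth projective variety $Y$ is {\it $A$-anisotropic} if the push-forward $A^*(Y)\row A$ is zero. Classes pushed forward from such varieties are called {\it anisotropic}, and factoring them out gives the {\it isotropic} version $A^*_{iso}$ of the theory. It maps onto the {\it numerical} version $A^*_{Num}$, the quotient by the kernel of the degree pairing. The {\it Isotropy Conjecture} for $A^*$ says that this map is an isomorphism if the ground field is {\it flexible}, that is, purely transcendental of infinite transcendence degree over a subfield. It was put forward by Vishik \cite{Iso} for $\CH^*/p$. He proved it in \cite[Theorems 4.8, 4.12, 4.17]{INCHKm} for the quotients of $BP^*$ by non-zero invariant ideals, including $\CH^*/p$, and for Morava K-theories. These results underlie the construction of the isotropic points of the Balmer spectra of motivic categories - see \cite{INCHKm,DV}.

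On the other hand, the $p$-primary and $p$-adic versions of the conjecture for Chow groups, proposed in \cite{IN}, were disproved in \cite{Vp}. There, $BP^*/I(\infty)^r$ was suggested as a better behaved replacement for $\CH^*/p^r$. This leads to the question, raised in \cite[Section 2]{Vn}, of which theories satisfy the Isotropy Conjecture.

We answer it for all {\it free} theories $A^*=\Omega^*\otimes_{\laz}A$, that is, for all formal group laws. The generic change of coordinate in the formal group law of $A$ gives a map $\ffi_A:\laz\row A[b_1,b_2,\ldots]$. We show in Theorem \ref{main} that the conjecture holds for $A^*$ if and only if $A$ is annihilated by a positive integer and $A[b_1,b_2,\ldots]$ is flat over the image of $\ffi_A$. For any torsion theory, the kernel of $A^*_{iso}(X)\row A^*_{Num}(X)$ is an explicit $\Tor$-group over this image - see Theorem \ref{formula}.

The criterion takes a familiar shape in the setting of \cite{IN,Vp}. If $A$ has no torsion, then the conjecture holds for all the theories $A^*/p^r$ if and only if the sequence $p,v_1,v_2,\ldots$ is regular on $A$ - see Theorem \ref{Land}. Thus, the condition of the Landweber Exact Functor Theorem is equivalent to a geometric statement about supports of numerically trivial classes. In particular, the $p$-primary conjecture is true for $K_0$ and all Landweber exact elliptic theories, and is false for connective K-theory and integral Morava K-theories of height $>1$. We also get the converse of \cite[Theorem 4.8]{INCHKm}: a quotient of $BP^*$ by a non-invariant ideal never satisfies the conjecture - see Corollary \ref{BPquot}.

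The geometric part of the argument builds on two constructions of Vishik. The first is the proof of \cite[Theorem 4.8]{INCHKm}, which we rework with a smaller error term in Proposition \ref{support}. This permits us to realise every non-zero invariant ideal by anisotropic varieties. The second is the quartic $3$-fold of \cite[Theorem 2.2]{Vp}. We generalise it to a family of hypersurfaces which turns any failure of flatness into a counter-example - see Theorem \ref{test}. The interpretation of Landweber's condition as flatness is well known in topology, where it goes back to Hopkins - see \cite{Na}. Theories which are not free, and fields of positive characteristic, are not treated here.

\section{Anisotropy and invariant ideals}
\label{sec-two}

Throughout, $k$ is a flexible field of characteristic zero and $\Omega^*$ is the algebraic cobordism of Levine-Morel \cite{LM}. Its coefficient ring is the Lazard ring $\laz$, which we grade by dimension. We denote by $A$ a commutative graded $\laz$-algebra and by $A^*=\Omega^*\otimes_{\laz}A$ the respective free theory. Varieties may be disconnected. For a smooth projective $X$, we write $\pi$ for the structure map, and put $\la x,y\ra=\pi_*(xy)$ and $I(X)=\pi_*\Omega^*(X)\subset\laz$.

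Flexibility will be used as follows. Any finite collection of varieties and classes is defined over a subfield $k_1$, such that $k/k_1$ is purely transcendental of infinite transcendence degree. Algebraic cobordism doesn't change under purely transcendental extensions. So, if a construction requires finitely many new variables, we can perform it over $k_1$ and find these variables in $k$.

Let $\gamma(x)=x+b_1x^2+b_2x^3+\ldots$, where $\dim(b_i)=i$, and let
$$
S=\sum_RS_R\cdot\bb^R:\ \Omega^*\row\Omega^*[\bb]
$$
be the total Landweber-Novikov operation \cite[Example 4.1.25]{LM}. It is multiplicative, and on $\laz$ it classifies the law $F^{\gamma}(x,y)=\gamma F(\gamma^{-1}x,\gamma^{-1}y)$, where $F$ is the universal one. For a projective map $f:Y\row X$ of smooth varieties with the virtual normal bundle $N_f=f^*T_X-T_Y$, we have the Riemann-Roch formula
\begin{equation}
\label{RR}
S(f_*y)=f_*\big(S(y)\cdot c_{\bb}(N_f)\big).
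\end{equation}
Here $c_{\bb}(V)=\prod\gamma(\lambda)/\lambda$, with $\lambda$ running over the Chern roots of $V$. The coefficients of $c_{\bb}(V)$ additively span the ring generated by the Chern classes of $V$.

A homogeneous ideal $I\subset\laz$ is {\it invariant} if $S(I)\subset I[\bb]$. By (\ref{RR}), the ideals $I(X)$ are invariant. An element $c\in\laz_d$ is determined by its Chern numbers, the integers $S_R(c)$ with $\dim(\bb^R)=d$. Hence, every non-zero invariant ideal contains a positive integer.

Let us call a non-negatively graded $\laz$-module $N$ {\it equivariant} if it is given a dimension preserving additive map $S:N\row N[\bb]$, congruent to the identity modulo $\bb$, with $S(cx)=S(c)S(x)$ for $c\in\laz$. Examples are $\Omega^*(X)$, and $I/J$ for invariant ideals $J\subset I$. The $\zz[\bb]$-linear extension $\wt{S}$ of $S$ is an automorphism of $N[\bb]$, because $\wt{S}-\op{id}$ lowers the dimensions of the coefficients. Comparing the automorphisms $\wt{S}$ of $N[\bb]$ and of $\laz[\bb]$, we obtain an isomorphism
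\begin{equation}
\label{Psi}
\Psi:N\otimes_{\laz,S}\laz[\bb]\stackrel{\cong}{\longrightarrow}N[\bb],\qquad x\otimes a\mapsto S(x)\cdot a.
\end{equation}

\begin{defi}
Let $\ffi_A$ be the composition $\laz\stackrel{S}{\row}\laz[\bb]\row A[\bb]$. Put $J_A=\op{Ker}(\ffi_A)$ and $Q_A=\laz/J_A$.
\end{defi}

A composition of two changes of coordinate is a specialisation of the generic one, so $J_A$ is invariant. It is the largest invariant ideal which maps to zero in $A$. Therefore,
\begin{equation}
\label{anis}
X\ \text{is $A$-anisotropic}\quad\Leftrightarrow\quad I(X)\subset J_A.
\end{equation}
Also, $J_A\neq 0$ if and only if $nA=0$ for some $n>0$. In this case we call $A^*$ a {\it torsion} theory.

We will need three simple facts. Versions of them for quotients of $BP^*$ appear in \cite[Proposition 4.1, Lemma 4.9, Proposition 4.5]{INCHKm}.

\begin{lem}
\label{ops}
Let $X$ be smooth projective, $I$ be invariant, and $u\in\Omega^*(X)$ satisfy $\la u,\Omega^*(X)\ra\subset I$. Then $\la S_R(u),\Omega^*(X)\ra\subset I$, for all $R$.
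\end{lem}

\begin{proof}
Any $z\in\Omega^*(X)$ can be written as $\wt{S}(y)c_{\bb}(-T_X)$ with $y\in\Omega^*(X)[\bb]$. By (\ref{RR}), $\la S(u),z\ra=\wt{S}(\la u,y\ra)\in I[\bb]$.
\Qed
\end{proof}

\begin{lem}
\label{twist}
Let $n>0$, and let $L$ be a line bundle and $V$ a vector bundle on a smooth variety $X$. If $M$ is sufficiently divisible, then $V\otimes L^M$ and $V$ have the same Chern classes in $\Omega^*(X)/n$.
\end{lem}

\begin{proof}
Modulo $n$, the series $[n](x)$ is divisible by $x^2$, and so $[n^j](x)$ is divisible by $x^{2^j}$. Hence, $c_1(L^M)\equiv 0$ if $n^j|M$ and $2^j>\dim(X)$. The Chern classes of $V\otimes L^M$ are universal power series in $c_1(L^M)$ and the Chern classes of $V$, which gives the claim.
\Qed
\end{proof}

\begin{lem}
\label{generic}
Let $V$ be a vector bundle of rank $r$ on a smooth variety $P$, generated by a finite-dimensional space of sections $\Sigma$. Let $W\subset P_{k(\Sigma)}$ be the zero locus of the generic section. Then $W$ is smooth of codimension $r$ (possibly empty), its class is $c_r(V)$, and the pull-back $\Omega^*(P)\row\Omega^*(W)$ is surjective.
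\end{lem}

\begin{proof}
The variety $W$ is the generic fiber of the projection to $\Sigma$ from $\{(x,s)\,|\,s(x)=0\}\subset P\times\Sigma$. The latter is a vector bundle over $P$ and has codimension $r$. It remains to use generic smoothness, homotopy invariance and localisation.
\Qed
\end{proof}

The next proof follows that of \cite[Theorem 4.8]{INCHKm}; compare also \cite[Theorem 2.3]{Vn}. What matters for us is that the error term lies in $n\cdot\Omega^*(X)$, and not only in $I\cdot\Omega^*(X)$. Because of this, the statement is non-trivial already for $X=\op{Spec}(k)$.

\begin{prop}
\label{support}
Let $I$ be an invariant ideal and $n\in I$ be a positive integer. Let $X$ be smooth projective and $u\in\Omega^*(X)$ satisfy $\la u,\Omega^*(X)\ra\subset I$. Then there is a smooth projective $W\row X$ with $I(W)\subset I$, such that $u\equiv[W\row X]$ modulo $n$.
\end{prop}

\begin{proof}
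All congruences below are modulo $n$. We may assume that $X$ is connected and $u$ is homogeneous of dimension $d$. Since $-1\equiv n-1$, we may also assume that $u=[Y\stackrel{f}{\row}X]$, with $Y$ smooth projective of pure dimension $d$.

Take an ample line bundle $L$ on $Y$. Choose $M$ so divisible that $L^M$ is very ample, $T_Y\otimes L^M$ is globally generated, and Lemma \ref{twist} applies to ${\cal O}_Y$ and $T_Y$. We get a closed embedding
$$
g:Y\row X_1=X\times Gr\times\pp^N
$$
lifting $f$, with $g^*{\cal Q}=T_Y\otimes L^M$ and $g^*{\cal O}(1)=L^M$. Here $0\row{\cal K}\row{\cal O}^m\row{\cal Q}\row 0$ is the tautological sequence on the Grassmannian.

The $\Omega^*(X)$-algebra $\Omega^*(X_1)$ is generated by the Chern classes of ${\cal Q}$ and ${\cal O}(1)$. So, modulo $n$, its image in $\Omega^*(Y)$ is generated by the Chern classes of $T_Y$, or equivalently, of $N_f$. By (\ref{RR}), the numbers $\la g_*1,z\ra$ are then congruent to sums of numbers $\la S_R(u),y\ra$ with $y\in\Omega^*(X)$. Lemma \ref{ops} gives
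\begin{equation}
\label{g}
\la g_*1,\Omega^*(X_1)\ra\subset I.
\end{equation}

The Chern classes of the normal bundle of $g$ are congruent to those of $g^*V$, where $V=T_{X_1}\oplus{\cal K}$. The rank $r$ of $V$ exceeds the codimension of $Y$ by $m$. Embed $X_1$ into $X_2=X_1\times\pp^m$ using a rational point. Then the normal bundle ${\cal N}$ of $Y$ in $X_2$ has the same rank as $V|_Y$, and congruent Chern classes.

Let $B$ be the blow-up of $X_2\times\pp^1$ along $Y\times 0$, and let $j:D=\pp({\cal N}\oplus{\cal O})\row B$ be the exceptional divisor. Put $w=[Y\times\infty\row B]$. This class is a push-forward of $g_*1$, so $\la w,\Omega^*(B)\ra\subset I$ by (\ref{g}). Its push-forward to $X$ is $u$. The strict transform of $Y\times\pp^1$ shows that $w$ is also the class of the section $\pp({\cal O})\subset D$. This section is the transversal zero locus of the natural map ${\cal O}_D(-1)\row{\cal N}$. As ${\cal O}_D(1)={\cal O}_B(-D)|_D$, we obtain
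$$
w=j_*c_r({\cal N}\otimes{\cal O}_D(1))\equiv j_*j^*c_r(V(-D))=c_{r+1}\big({\cal O}_B(D)\oplus V(-D)\big).
$$
By Lemma \ref{twist}, we can twist the last bundle so that it becomes globally generated, while its top Chern class is still congruent to $w$. Let $W$ be the zero locus of its generic section. By Lemma \ref{generic}, $[W\row B]\equiv w$ and $I(W)=\la[W\row B],\Omega^*(B)\ra\subset I$.
\Qed
\end{proof}

This gives the general form of \cite[Proposition 2.1]{Vp}.

\begin{cor}
\label{same}
Two free theories $A^*$ and $B^*$ have the same anisotropic varieties if and only if $J_A=J_B$.
\end{cor}

\begin{proof}
By (\ref{anis}), it is enough to show that an invariant ideal $J\neq 0$ is the sum of the ideals $I(W)$ contained in it. Take $0<n\in J$. Modulo $n\laz$, this is Proposition \ref{support} for $X=\op{Spec}(k)$. And $n\laz=I(\op{Spec}(E))$ for any extension $E/k$ of degree $n$, which exists as $k$ is flexible.
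\Qed
\end{proof}

As in \cite[Section 3]{Vp}, the $\laz$-module $\Omega^*_{Num}(X)$ is finitely generated. Indeed, $\Omega^*\otimes\qq$ is a re-orientation of $\CH^*\otimes\laz_{\qq}$, so this is true rationally. The pairing with rational generators embeds $\Omega^*_{Num}(X)$ into a free $\laz$-module of finite rank, so its graded components are finitely generated groups. Finally, $\Omega^*(X)$ is generated over $\laz$ in dimensions $\leq\dim(X)$, by \cite{LM}.

Choose homogeneous $y_1,\ldots,y_m\in\Omega^*(X)$ generating $\Omega^*_{Num}(X)$, and let $G_X=(\la y_i,y_j\ra)$ be their Gram matrix. It determines the isotropic versions of all torsion free-type theories on $X$, in the following way.

\begin{thm}
\label{formula}
Let $A^*$ be a free theory and $X$ be smooth projective. If $J_A=0$, then $A^*_{iso}(X)=A^*(X)$. Otherwise, for $Q=Q_A$, we have
$$
A^*_{iso}(X)=Q^*_{Num}(X)\otimes_QA,
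$$
and there is an exact sequence
$$
0\row\Tor_1^Q(Q^m/G_XQ^m,A)\row A^*_{iso}(X)\row A^*_{Num}(X)\row 0.
$$
\end{thm}

\begin{proof}
If $J_A=0$, then only the empty variety is anisotropic. Let $J_A\neq 0$. By (\ref{anis}), $A^*$ and $Q^*$ have the same anisotropic varieties. Since the tensor product is right exact, $A^*_{iso}(X)=Q^*_{iso}(X)\otimes_QA$. By Proposition \ref{support} with $I=J_A$, we have $Q^*_{iso}(X)=Q^*_{Num}(X)$.

For any free theory $B^*$, the pairing with $y_1,\ldots,y_m$ identifies $B^*_{Num}(X)$ with $G_XB^m\subset B^m$. So it remains to tensor the sequence $0\row G_XQ^m\row Q^m\row Q^m/G_XQ^m\row 0$ with $A$.
\Qed
\end{proof}

\section{Examples}
\label{sec-three}

We now show that every relation in $A$ between elements of an invariant ideal comes from a numerically trivial class on a hypersurface. This class can be anisotropic only if the relation is a formal one.

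\begin{thm}
\label{test}
Let $A^*$ be a free theory with $J=J_A\neq 0$, and let $I\supset J$ be an invariant ideal. Suppose that the map $(I/J)\otimes_{\laz}A\row A$ is not injective. Then there is a smooth projective hypersurface $X$ and a class $u\in A^*(X)$ which is numerically trivial, but not anisotropic.
\end{thm}

\begin{proof}
Let $\sum_ic_i\otimes a_i$ be a non-zero element of the kernel, with $c_i\in I$ homogeneous. Fix a positive integer $n\in J$. By Proposition \ref{support}, there are smooth projective varieties $W_i$ with $I(W_i)\subset I$ and $[W_i]\equiv c_i$ modulo $n$. Put $Y=\coprod_iW_i$ and $d=\dim(Y)$.

Embed $Y$ into $\pp^N$, with $N\geq 2d+2$, by a sufficiently divisible power of an ample line bundle. By Lemma \ref{twist}, the class $h=c_1({\cal O}(1))$ vanishes in $\Omega^*(Y)/n$. Let ${\cal I}$ be the ideal sheaf of $Y$. Choose $e>0$ such that ${\cal I}(e)$ is globally generated and $c_1({\cal O}(e))\in n\cdot\Omega^*(\pp^N)$. Let $X$ be the generic hypersurface of degree $e$ containing $Y$.

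By Lemma \ref{generic} for ${\cal O}(e)$ on $\pp^N\backslash Y$, the variety $X\backslash Y$ is smooth, and $\Omega^*(X\backslash Y)$ is generated over $\laz$ by the powers of $h$. Along $Y$, the differential of the equation of $X$ is the generic section of the globally generated bundle $({\cal I}/{\cal I}^2)(e)$. The rank of this bundle is greater than $d$, so the section has no zeroes. Thus, $X$ is smooth.

By localisation, the $\laz$-module $\Omega^*(X)$ is generated by the classes $h^j$, $j\geq 0$, and by the push-forwards $z$ of classes of dimension $\leq d$ on $Y$. We have $\pi_*(h^j)\in n\laz$ by the choice of $e$, and $\pi_*(z)\in I(Y)$. Hence, $I(X)\subset I$.

Let $u_i=[W_i\row X]$. Then $\la u_i,z\ra=0$, since $2d<\dim(X)$. Modulo $n$, we have $\la u_i,h^j\ra\equiv 0$ for $j>0$, and $\la u_i,1\ra\equiv c_i$. As $n=0$ and $\sum_ic_ia_i=0$ in $A$, the class $u=\sum_iu_i\otimes a_i\in A^*(X)$ is numerically trivial.

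Since $I(X)\subset I$, the push-forward to the point can be refined to a map
$$
\lambda:A^*(X)=\Omega^*(X)\otimes_{\laz}A\longrightarrow(I/J)\otimes_{\laz}A.
$$
By (\ref{anis}), $\lambda$ vanishes on anisotropic classes. But $\lambda(u)=\sum_ic_i\otimes a_i\neq 0$.
\Qed
\end{proof}

\begin{rem}
For $A^*=\CH^*/p^r$ with $r>1$, one may take the element $v_1\otimes 1$ here. This is the obstruction behind both examples of \cite[Section 2]{Vp}. In the first of them, a conic plays the role of $Y$.
\Red
\end{rem}

It was noted in \cite[Section 2]{Vn} that the conjecture can hold only for torsion theories. For completeness, here is an example.

\begin{prop}
\label{curve}
If $J_A=0$, then the Isotropy Conjecture for $A^*$ fails on some elliptic curve.
\end{prop}

\begin{proof}
Let $k$ be purely transcendental over $k_0(a,x_0,y_0)$, with $a,x_0,y_0$ algebraically independent over $k_0$. Let $C$ be the curve $y^2-y_0^2=x^3-x_0^3+a(x-x_0)$. Its $j$-invariant is not constant, so $\op{Pic}^0(C)$ is finitely generated by the Lang-N\'eron theorem. It has positive rank, as the point $(x_0,y_0)$ is generic. By \cite{Vm}, $\Omega^*(C)=\laz\cdot 1\oplus(\laz\otimes\op{Pic}(C))$. Hence, $A^*_{iso}(C)=A^*(C)$ contains the non-zero summand $A\otimes\op{Pic}^0(C)$, which is numerically trivial.
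\Qed
\end{proof}

\section{Regular theories}
\label{sec-four}

It turns out that Section \ref{sec-three} describes all the obstructions. We first translate their absence into flatness.

\begin{prop}
\label{flat}
Let $J$ be an invariant ideal (possibly zero), $Q=\laz/J$, and $A$ be a $Q$-algebra. Suppose that $(I/J)\otimes_QA\row A$ is injective for every invariant $I\supset J$. Then $A[\bb]$ is flat over $Q$ via $\ffi_A$.
\end{prop}

\begin{proof}
The assumption says that $\Tor_1^Q(A,\laz/I)=0$ for such $I$. As $A[\bb]$ is graded, it is enough to prove that $\Tor_1^Q(A[\bb],Q/{\mathfrak a})=0$ for all homogeneous ideals ${\mathfrak a}\subset Q$.

The ring $Q[\bb]$ is free over $Q$ both via the inclusion and via $S$, since these two maps differ by the automorphism $\wt{S}$. Applying $Q[\bb]\otimes_{S,Q}-$ to a free resolution of $Q/{\mathfrak a}$, we get
$$
\Tor_1^Q(A[\bb],Q/{\mathfrak a})=\Tor_1^Q(A,N),\qquad N=Q[\bb]/S({\mathfrak a})Q[\bb],
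$$
where $Q$ acts on $N$ via the inclusion.

The module $N$ is equivariant. Indeed, let $\gamma'$ be a second generic series, with coefficients $\bb'$. Define the ring homomorphism $S':Q[\bb]\row Q[\bb][\bb']$ by $F\mapsto F^{\gamma'}$ and $\gamma\mapsto\gamma\circ(\gamma')^{-1}$. It extends the Landweber-Novikov operation on $Q$. It fixes the law $F^{\gamma}$, and so the subring $S(Q)$. Hence, it descends to $N$.

Let $x$ be a non-zero homogeneous element of $N$ of the smallest dimension. Then $S'(x)=x$. So the annihilator of $x$ in $\laz$ is an invariant ideal containing $J$, and $N/Qx$ is equivariant again. The graded components of $N$ are finitely generated groups. Thus, repeating this, we get an exhaustive increasing filtration of $N$ with quotients of the form $\laz/I$, for invariant $I\supset J$. Hence, $\Tor_1^Q(A,N)=0$.
\Qed
\end{proof}

\begin{thm}
\label{main}
Let $k$ be a flexible field of characteristic zero and $A^*$ be a free theory. Then TFAE:
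\begin{itemize}
\item[$(1)$] $A^*_{iso}(X)=A^*_{Num}(X)$, for all smooth projective $X/k$;
\item[$(2)$] $J_A\neq 0$, and $(I/J_A)\otimes_{\laz}A\row A$ is injective for every invariant ideal $I\supset J_A$;
\item[$(3)$] $A$ is annihilated by a positive integer, and $A[\bb]$ is flat over $\ffi_A(\laz)$.
\end{itemize}
\end{thm}

\begin{proof}
$(1\row 2)$ This is Proposition \ref{curve} and Theorem \ref{test}.

\noindent $(2\row 3)$ This is Proposition \ref{flat}.

\noindent $(3\row 1)$ Put $Q=Q_A=\ffi_A(\laz)$. Let $K\subset Q^*(X)$ be the submodule of numerically trivial classes. It is the kernel of the map $\rho:Q^*(X)\row Q^m$ given by the pairing with $y_1,\ldots,y_m$. Extending scalars in (\ref{Psi}), we get an isomorphism
$$
\Psi:Q^*(X)\otimes_{Q,\ffi_A}A[\bb]\stackrel{\cong}{\longrightarrow}A^*(X)[\bb],
$$
which is the identity modulo $\bb$.

Let $u\in A^*(X)$ be numerically trivial and $w=\Psi^{-1}(u)$. By (\ref{RR}), the $i$-th coordinate of $(\rho\otimes\op{id})(w)\in A[\bb]^m$ is
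$$
\pi_*\big(\Psi(w)\cdot S(y_i)\cdot c_{\bb}(-T_X)\big)=\la u,S(y_i)c_{\bb}(-T_X)\ra=0.
$$
By flatness, $w\in K\otimes_{Q,\ffi_A}A[\bb]$. Setting $\bb=0$, we see that $u$ comes from $K\otimes_QA$. By Theorem \ref{formula}, it is zero in $A^*_{iso}(X)$.
\Qed
\end{proof}

In particular, the validity of the Isotropy Conjecture doesn't depend on the choice of the flexible field. For quotients of the $BP$-theory, the criterion becomes very simple.

\begin{cor}
\label{BPquot}
Let ${\mathfrak a}\subset BP$ be a proper homogeneous ideal. The Isotropy Conjecture holds for $BP^*/{\mathfrak a}$ if and only if ${\mathfrak a}$ is non-zero and invariant.
\end{cor}

\begin{proof}
The ``if'' part is \cite[Theorem 4.8]{INCHKm}. Suppose that the conjecture holds for $A=BP/{\mathfrak a}$. Then ${\mathfrak j}=J_A\cdot BP$ is a non-zero invariant ideal of $BP$ contained in ${\mathfrak a}$.

Let $I=J_{\ff_p}$, where $\ff_p$ has the additive law. This ideal contains $J_A$, since $A$ maps to $\ff_p$. It also contains all the coefficients of the $p$-series, so it generates $I(\infty)=(p,v_1,v_2,\ldots)$ in $BP$. We get maps
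$$
(I/J_A)\otimes_{\laz}A\twoheadrightarrow(I(\infty)/{\mathfrak j})\otimes_{BP}A\row A,
$$
whose composition is injective by Theorem \ref{main}. So the kernel ${\mathfrak a}/({\mathfrak a}\cdot I(\infty)+{\mathfrak j})$ of the second map is zero. By Nakayama's lemma, applied in each dimension in turn, ${\mathfrak a}={\mathfrak j}$.
\Qed
\end{proof}

For example, for $1\leq h<\infty$, the conjecture fails for the connective Morava K-theory with the coefficient ring $\ff_p[v_h]$, although it holds once $v_h$ is inverted. So, counter-examples exist even among theories annihilated by $p$.

\section{The $p$-primary and $p$-adic cases}
\label{sec-five}

Fix a prime $p$. Let $v_i\in\laz$ be the coefficient of $x^{p^i}$ in $[p](x)$, so that $v_0=p$. The ideals $I(h)=(v_0,\ldots,v_{h-1})$ are invariant. We say that $A$ is {\it Landweber exact at $p$} if the multiplication by $v_h$ is injective on $A/I(h)A$, for every $h\geq 0$. We will use two results of Landweber.
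\begin{itemize}
\item[(L1)] \cite{La76} If $A$ is Landweber exact at all primes, then $\Tor_1^{\laz}(\laz/I,A)=0$ for every invariant ideal $I$.
\item[(L2)] \cite{La73} An invariant ideal strictly containing $p\laz$ contains a power of $v_1$.
\end{itemize}
In (L1), one passes from finitely generated invariant ideals to all of them by taking unions. Statement (L2) holds because the elements of $\laz/p$ fixed by $S$ form the subring $\ff_p[v_1]$.

\begin{prop}
\label{exact}
Let $A$ be Landweber exact at all primes and $I\neq 0$ be an invariant ideal. Then the Isotropy Conjecture holds for $A^*/I$.
\end{prop}

\begin{proof}
By (L1) and Proposition \ref{flat}, $A[\bb]$ is flat over $\laz$ via $\ffi_A$. Since $\wt{S}$ is an automorphism of $I[\bb]$, we have $A[\bb]/\ffi_A(I)A[\bb]=(A/IA)[\bb]$. This ring is therefore flat over $\laz/I$. So it is also flat over the quotient $Q_{A/IA}$ through which $\laz/I$ acts, and Theorem \ref{main} applies.
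\Qed
\end{proof}

The converse needs an extra argument. The ideal $J_{A/p^r}$ may be much larger than $p^r\laz$, as it is for Chow groups, and flatness over the respective quotient is then a different condition. We show that in this situation it can't hold for all $r$. In finite height, this is an elementary instance of the scarcity of invariant subschemes of the Lubin-Tate space, which was studied by Chai \cite{Ch}.

\begin{thm}
\label{Land}
Let $A^*$ be a free theory whose coefficient ring has no $p$-torsion. Then TFAE:
\begin{itemize}
\item[$(1)$] the Isotropy Conjecture holds for $A^*/p^r$, for every $r\geq 1$;
\item[$(2)$] $A$ is Landweber exact at $p$.
\end{itemize}
\end{thm}

\begin{proof}
$(2\row 1)$ Apply Proposition \ref{exact} to $A\otimes\zz_{(p)}$ and $I=p^r\laz$.

\noindent $(1\row 2)$ We may assume that $A/p\neq 0$. Put $J_r=J_{A/p^r}=\ffi_A^{-1}(p^rA[\bb])$. Since $A$ has no $p$-torsion, $J_r\cap\zz=p^r\zz$, and
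\begin{equation}
\label{pinj}
p:\laz/J_r\row\laz/J_{r+1}\quad\text{is injective}.
\end{equation}
Consider the equivariant module $C_r=J_r/(J_{r+1}+p^r\laz)$, which is annihilated by $p$. By Theorem \ref{main} for $A/p^{r+1}$, the map $(J_r/J_{r+1})\otimes_{\laz}A\row A/p^{r+1}$ is injective. Its image is generated by $p^r$. So its source is generated by $p^r\otimes 1$, and
\begin{equation}
\label{Cr}
C_r\otimes_{\laz}A=0,\quad\text{for all }r\geq 1.
\end{equation}
Let $h\geq 1$ be the smallest index for which $v_h$ is not nilpotent in $A/p$, or $\infty$ if there is none. We distinguish three cases.

\smallskip
\noindent{\bf The case $h=1$.} By (L2), $J_1=p\laz$. By Theorem \ref{main}, $\Tor_1^{\laz/p}(\laz/I(i+1),A/p)=0$ for all $i\geq 1$. Tensoring the sequence
$$
0\row\laz/I(i)\stackrel{v_i}{\longrightarrow}\laz/I(i)\row\laz/I(i+1)\row 0
$$
with $A/p$, we see that $A$ is Landweber exact at $p$. It remains to exclude the two other cases.

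\smallskip
\noindent{\bf The case $h=\infty$.} Map $A/p$ to some field $\kappa$. The resulting formal group law has infinite height, so it is strictly isomorphic to the additive one. Specialise $\bb$ in (\ref{Psi}) to the coefficients of such an isomorphism. Then (\ref{Cr}) shows that $C_r\otimes_{\laz}\kappa=0$ for the additive law as well. That is, $C_r=\laz_{>0}\cdot C_r$, and so $C_r=0$. Hence, $J_1=J_r+p\laz$, for every $r$.

Some power of the invariant ideal $I(2)$ vanishes in $A/p$, so $v_1^e\in J_1$ for some $e$. Let $d=e(p-1)$. As $v_1^e\not\in p\laz$, each $J_r$ contains an element of $\laz_d\backslash p\laz_d$. Chern numbers embed $\laz_d$ into a free abelian group of finite rank. So there is an $r$ such that every element of $\laz_d\backslash p\laz_d$ has a Chern number not divisible by $p^r$. This contradicts the equality $J_r\cap\zz=p^r\zz$.

\smallskip
\noindent{\bf The case $1<h<\infty$.} Map $A/p$ to an algebraically closed field $\kappa$ so that $v_h$ stays non-zero. We get a formal group law $F_{\kappa}$ of height $h$. Let $W$ be the ring of Witt vectors of $\kappa$, and let $E=W[[u_1,\ldots,u_{h-1}]]$ be the base of the universal deformation of $F_{\kappa}$ - see \cite{LT}. Then $v_0,\ldots,v_{h-1}$ is a regular system of parameters of $E$ and $v_h$ is a unit. So (L1) applies to $E$ (after it is made graded by adjoining an invertible variable).

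The group $G=\op{Aut}(F_{\kappa})$ is the group of units of the maximal order of a central division algebra of degree $h$ over $\qq_p$ - see \cite[Appendix A2.2]{Rav}. It acts on $E$ by $W$-automorphisms which carry the universal deformation to an isomorphic formal group law. An isomorphism of laws is a strict one composed with a rescaling. As $J_r$ is invariant and homogeneous, the ideals ${\mathfrak j}_r=J_rE$ are therefore $G$-stable.

The finitely generated $E$-module ${\mathfrak j}_r/({\mathfrak j}_{r+1}+p^rE)$ is a quotient of $C_r\otimes_{\laz}E$. By (\ref{Cr}), its reduction to $\kappa$ is zero, so it is zero. Thus, the rings $R_r=E/{\mathfrak j}_r$ satisfy $R_{r+1}/p^r=R_r$. The cokernel of the map (\ref{pinj}) is a quotient of $\laz$ by an invariant ideal. So, by (L1), the map $p:R_r\row R_{r+1}$ is injective. Hence, $R=\lim_rR_r$ is $p$-adically complete, has no $p$-torsion, and $R/p=R_1$.

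The ring $R_1$ is non-zero, because it maps to $\kappa$. It has finite length, because $J_1$ contains a power of $I(h)$. Therefore, $R$ is a non-zero free $W$-algebra of finite rank, with an action of $G$.

The set of $W$-homomorphisms from $R$ to an algebraic closure of $W[1/p]$ is finite and non-empty. So one of them is fixed by a subgroup $G'\subset G$ of finite index. Its image ${\cal O}$ is a complete local domain of characteristic zero with the residue field $\kappa$. By the universal property of $E$, all elements of $G'$ lift to automorphisms of the respective deformation of $F_{\kappa}$ over ${\cal O}$. In characteristic zero, an automorphism of a formal group law is determined by its linear coefficient. Hence, $G'$ is commutative.

But $G'$ contains all $M$-th powers in $G$, for some $M>0$, and so a neighbourhood of $1$. Thus, it spans our division algebra, which is not commutative for $h>1$. This is a contradiction.
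\Qed
\end{proof}

\begin{rem}
The $p$-primary conjecture thus holds for $\Omega^*$, $BP^*$, $K_0$, the Johnson-Wilson theories, and all Landweber exact elliptic theories. It fails for Chow groups, for connective K-theory (already for $r=1$, by the case $h=1$ above), and for the integral Morava K-theories with coefficients $\zz_{(p)}[v_h,v_h^{-1}]$, $h>1$. In the last example, as for Chow groups, the conjecture holds modulo $p$ and breaks down modulo a higher power of it.
\Red
\end{rem}

A class is numerically trivial if and only if it is so modulo every $p^r$, provided that $\bigcap_rp^rA=0$. So we get the following $p$-adic statement, which should be compared with the last theorem of \cite{Vp}.

\begin{cor}
\label{padic}
Let $A$ be Landweber exact at $p$ and $\bigcap_rp^rA=0$. Then, for $X$ smooth projective, a class in $A^*(X)$ is numerically trivial if and only if it is anisotropic in $A^*(X)/p^r$, for every $r$.
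\end{cor}

Finally, recall from \cite{LM} that $K_0[\beta,\beta^{-1}]$ is the free theory of the multiplicative law over $\zz[\beta,\beta^{-1}]$. This ring is Landweber exact at all primes, and the push-forward to the point is given by the Euler characteristic $\chi$. In this case, Proposition \ref{exact} and Corollary \ref{padic} read as follows.

\begin{cor}
Let $X$ be a smooth projective variety over a flexible field of characteristic zero, $u\in K_0(X)$ and $n>0$. Then TFAE:
\begin{itemize}
\item[$(1)$] $\chi(X,u\cdot v)$ is divisible by $n$, for all $v\in K_0(X)$;
\item[$(2)$] modulo $n$, the class $u$ is a push-forward from a smooth projective variety on which every coherent sheaf has Euler characteristic divisible by $n$.
\end{itemize}
In particular, for any fixed prime $p$, the class $u$ is numerically trivial if and only if $(2)$ holds for all $n=p^r$.
\end{cor}

\end{document}
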